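\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rr}{\operatorname{r}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OOO}{\mathscr{O}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{case}[theorem]{}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\begin{document}

\title{$G$-Fano threefolds of genus 12: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Prokhorov's theorem on singular $G$-Fano threefolds of genus $12$.
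\end{abstract}

\maketitle

\section{Introduction}

The ground field is algebraically closed of characteristic zero. By a \emph{Fano threefold} we mean a projective threefold $X$ with terminal Gorenstein singularities and ample anticanonical class. It belongs to the \emph{main series} if $\Pic(X)=\ZZ\cdot K_X$, and it has \emph{genus $12$} if $-K_X^3=22$. We write $\rr(X)$ for the rank of the Weil divisor class group $\Cl(X)$. If a finite group $G$ acts on $X$ and $\rk\Cl(X)^G=1$, then $X$ is called a \emph{$G$-Fano threefold}. Such varieties arise as end products of the equivariant minimal model program (MMP).

Our purpose is to give a simple proof of the following result of Prokhorov.

\begin{theorem}[{\cite[Theorem 1.3]{P16}}]\label{main}
A singular $G$-Fano threefold $X$ of the main series and of genus $12$ has exactly one singular point, and this point is a node \textup(ordinary double point\textup). Each of the two small resolutions of $X$ is the blowup of $\PP^3$ along a smooth rational quintic curve lying on no quadric, and $X$ is the anticanonical image of this blowup.
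\end{theorem}

The proof in \cite{P16}, the only one known to us, is divided according to the value of $\rr(X)$. For $\rr(X)=1$ it quotes a smoothness theorem from \cite{Mukai,P15}. For $\rr(X)=2$ it classifies all the Sarkisov links with midpoint $X$. For $\rr(X)>2$ a divisibility argument gives $\rr(X)\ge 11$, and this is played against the bound $\rr(X)\le 10$. That bound requires the absence of planes on $X$ \cite{P15}, a study of extremal contractions in families, and the Mori--Mukai classification.

We need neither the smoothness theorem, nor the list of links, nor the theorem on planes, nor any upper bound for $\rr(X)$. Instead we use the following description of the class group, which involves no group action and has a short topological proof (see \S\ref{section-smoothing}).

\begin{theorem}\label{class-group}
Let $X$ be a Fano threefold of the main series and of genus $12$. Then all singular points of $X$ are nodes, and
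\[
\Cl(X)/\Pic(X)=\bigoplus_{P\in\Sing(X)}\Lambda_P,\qquad \Lambda_P\simeq\ZZ,
\]
where $\Lambda_P$ consists of the classes of divisors that are Cartier away from $P$. Every small resolution $Y$ of $X$ is projective and has $b_3(Y)=0$.
\end{theorem}

The main observation of this note is that $G$ acts on this lattice by signed permutations. If there are no invariant vectors, each basis vector is conjugate to its negative. The anticanonical degree is a $G$-invariant homomorphism from the lattice to $\ZZ/22\ZZ$, so \emph{every} surface on $X$ has degree divisible by $11$ (see \S\ref{section-proof}). A single run of the MMP, on smooth threefolds only, then determines $X$ (see \S\ref{section-MMP}).

The idea of considering degrees modulo $11$ is Prokhorov's, and \S\ref{section-MMP} is a smooth variant of the argument of \cite[Lemma 8.2]{P16}, arranged so as to cover the case $\rr(X)=2$ as well. The comparison of a threefold with its smoothing used in \S\ref{section-smoothing} goes back to Clemens \cite{Clemens} and Namikawa--Steenbrink \cite{NS}, and several statements close to Theorem \ref{class-group} are known. Nodal threefolds whose class group has the above form are called \emph{maximally nonfactorial}; Kuznetsov and Shinder \cite[Proposition A.14]{KS} showed that for Fano threefolds it is enough to check this property over $\QQ$. Kuznetsov and Prokhorov \cite{KP} noted that the vanishing of $h^{1,2}$ rules out factorial degenerations with one node or cusp. Kaloghiros, Liu, Petracci and Zhao \cite[Theorem 1.1]{KLPZ} proved, by means of K3 surfaces, that K-semistable degenerations in genus $12$ with isolated singularities are nodal. We do not rely on these statements or on any result of \cite{P15,P16}.

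\section{Preliminaries}

\noindent\textbf{Notation and conventions.}
The groups $\Pic$ and $\Cl$ of a Fano threefold do not change under extensions of algebraically closed fields, so by the Lefschetz principle we work over $\CC$. Cohomology has integer coefficients unless a sheaf is indicated. For a projective Gorenstein threefold $V$ we denote by
\begin{itemize}
\item $\rho(V)$ the Picard number and by $b_k(V)$ the Betti numbers,
\item $\deg D:=K_V^2\cdot D$ the \emph{degree} of a Weil divisor $D$.
\end{itemize}
Curves in a projective space have their usual degree.

We now list the standard results used in the proof.

\begin{theorem}[{\cite[Theorems 3.3 and 3.5]{Mori}}]\label{Mori}
A smooth projective threefold $V$ whose canonical class is not nef has an extremal contraction $f\colon V\to W$. Every such contraction is of one of the following types:
\begin{enumerate}
\item the blowup of a smooth irreducible curve in a smooth threefold $W$;
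\item the contraction of a surface of degree $1$, $2$ or $4$ to a point;
\item a conic bundle over a smooth surface $W$;
\item a del Pezzo fibration over a curve $W$;
\item $W$ is a point and $V$ is a Fano threefold with $\rho(V)=1$.
\end{enumerate}
\end{theorem}

\begin{case}{\bf Blowups.}\label{blowups}
In case (i), let $B\subset W$ be the curve and $E\subset V$ the exceptional divisor. Then $b_3(V)=b_3(W)+2g(B)$. Suppose that $B$ is rational, and let $D$ be a divisor on $W$. From $K_V=f^*K_W+E$, \ $f^*D\cdot E^2=-D\cdot B$ and $E^3=K_W\cdot B+2$ one gets
\begin{align}
\deg E&=-K_W\cdot B+2,\label{eq-E}\\
-K_W^3&=-K_V^3+2\deg E-2,\label{eq-K}\\
\deg f^*D&=\deg D-D\cdot B.\label{eq-D}
\end{align}
\end{case}

\begin{case}{\bf Conic bundles.}\label{conic}
In case (iii) with $W=\PP^2$, the singular fibers lie over a reduced, possibly empty, curve $\Delta$. The fiber over a smooth point of $\Delta$ is a pair of distinct lines \cite[Proposition 1.2]{Beauville}. The preimage $F$ of a general line is a smooth surface with $K_F^2=8-\deg\Delta$, so by adjunction
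\begin{equation}\label{eq-conic}
\deg F=K_F^2+4=12-\deg\Delta.
\end{equation}
\end{case}

\begin{theorem}[{Iskovskikh, see \cite[\S 12.2]{IP}}]\label{Iskovskikh}
Let $V$ be a smooth Fano threefold with $\rho(V)=1$.
\begin{enumerate}
\item If $-K_V^3>40$, then $V$ is a quadric \textup($-K_V^3=54$\textup) or $\PP^3$ \textup($-K_V^3=64$\textup).
\item If $-K_V^3=22$, then $V$ is rational and $b_3(V)=0$.
\end{enumerate}
\end{theorem}

In case (ii) the whole group $H^3(V)$ vanishes, because its torsion is a birational invariant of smooth projective varieties \cite[Proposition 1]{AM}.

\begin{theorem}[{\cite[Theorem 11]{Namikawa}}]\label{Namikawa}
Every Fano threefold $X$ is the central fiber of a flat projective family over a disc whose other fibers $X_t$ are smooth Fano threefolds.
\end{theorem}

\begin{case}{\bf Milnor fibers.}\label{Milnor}
A terminal Gorenstein threefold singularity is an isolated hypersurface singularity \cite[Theorem 1.1]{Reid}. Fix a small closed ball around it in $\CC^4$. In any deformation of the singularity, the smooth fibers close to the central one meet this ball in manifolds of one and the same diffeomorphism type, the \emph{Milnor fiber}. It is homotopy equivalent to a bouquet of $3$-spheres.

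In the situation of Theorem \ref{Namikawa}, for small $t\ne0$ the Milnor fibers of the singular points of $X$ are disjoint subsets of $X_t$. The space obtained by collapsing each of them to a point is homeomorphic to $X$. For these facts see \cite{Milnor,Looijenga}.
\end{case}

\section{MMP on threefolds without surfaces of small degree}\label{section-MMP}

\begin{case}{\bf Set-up.}
We consider smooth projective threefolds $V$ such that
\begin{equation}\label{star}
\begin{gathered}
-K_V\text{ is nef and big},\qquad b_3(V)=0,\\
\deg S\ge 11\ \text{ for every surface } S\subset V.
\end{gathered}
\end{equation}
By the first condition, $V$ is rationally connected \cite{Zhang}.
\end{case}

\begin{lemma}\label{step}
Assume that $V$ satisfies \eqref{star}.
\begin{enumerate}
\item There is no morphism from $V$ onto a curve.
\item Every birational extremal contraction $f\colon V\to W$ is the blowup of a smooth rational curve, and $W$ is a smooth threefold satisfying \eqref{star}.
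\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $S$ be a component of a general fiber of such a morphism. Then $S$ is smooth, $-K_S=-K_V|_S$ is nef, and $K_S^2=\deg S\ge11$. But a weak del Pezzo surface has $K_S^2\le 9$.

(ii) The exceptional divisor $E$ has degree at least $11$. By Theorem \ref{Mori}, $W$ is smooth and $f$ is the blowup of a smooth curve $B$. By \ref{blowups} this curve is rational and $b_3(W)=0$.

Put $A:=-K_V$ and $A':=-f^*K_W=A+E$. We have $-K_W\cdot B\ge 9$ by \eqref{eq-E}. Any other irreducible curve on $W$ has a proper transform $\Gamma\not\subset E$, and $A'\cdot\Gamma\ge A\cdot\Gamma\ge0$. So $-K_W$ is nef, and it is big by \eqref{eq-K}. Finally, let $S\ne E$ be an irreducible surface on $V$. The cycle $E\cdot S$ is effective, hence
\[
\deg f(S)-\deg S=(A'^{\,2}-A^2)\cdot S=(A'+A)\cdot E\cdot S\ge0.\qedhere
\]
\end{proof}

\begin{proposition}[{cf.\ \cite[Lemma 8.2]{P16}}]\label{MMP}
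Let $Y$ be a smooth projective threefold with $-K_Y$ nef, $-K_Y^3=22$, $b_3(Y)=0$ and $\rho(Y)>1$. Assume that the degree of every surface on $Y$ is a positive multiple of $11$. Then $Y$ is the blowup of $\PP^3$ along a smooth rational quintic curve lying on no quadric.
\end{proposition}

\begin{proof}
By Lemma \ref{step}(ii), the MMP on $Y$ has the form
\[
Y=Y_0\longrightarrow Y_1\longrightarrow\cdots\longrightarrow Y_N
\overset{\upsilon}{\longrightarrow}Z,\qquad \dim Z\le 2.
\]
Here all the $Y_i$ satisfy \eqref{star}, and $Y_{i-1}\to Y_i$ is the blowup of a smooth rational curve $B_i\subset Y_i$, with exceptional divisor $E_i\subset Y_{i-1}$. By Lemma \ref{step}(i), $Z$ has no morphism onto a curve. If $Z$ is a surface, then it is smooth and rational, since $Y$ is rationally connected. Thus $Z$ is either $\PP^2$ or a point.

\subsubsection*{Case $Z=\PP^2$}
Let $\Delta$ be the discriminant curve of $\upsilon$ and let $F_i$ be the pull-back of a line to $Y_i$. By \eqref{eq-conic} and \eqref{eq-D},
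\[
\deg F_0=12-\deg\Delta-\sum_{i=1}^N F_i\cdot B_i,
\]
where all the subtracted terms are non-negative. Therefore $\deg F_0=11$, and so the preimage in $Y$ of every line is irreducible. Moreover, one of the subtracted terms equals $1$.

If $F_i\cdot B_i=1$, then $B_i$ is mapped onto a line. The preimage of this line in $Y_{i-1}$ contains $E_i$ and at least one more surface. If $\deg\Delta=1$, then by \ref{conic} the components of the fibers over $\Delta$ form an \'etale double cover of $\Delta\simeq\PP^1$. This cover splits, so $\upsilon^{-1}(\Delta)$ is reducible. In both cases some line has reducible preimage in $Y$, a contradiction.

\subsubsection*{Case $Z$ is a point}
Now $Y_N$ is a Fano threefold with $\rho(Y_N)=1$, and $N=\rho(Y)-1\ge1$. By \eqref{eq-K},
\begin{equation}\label{eq-sum}
-K_{Y_N}^3-22=\sum_{i=1}^N(2\deg E_i-2),
\end{equation}
and each summand is at least $20$. By Theorem \ref{Iskovskikh}(i), $Y_N$ is a quadric or $\PP^3$.

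For a quadric the sum \eqref{eq-sum} is $32$. Then $N=1$ and the surface $E_1\subset Y$ has degree $17$, which is not a multiple of $11$. Hence $Y_N=\PP^3$ and the sum is $42$. By \eqref{eq-E} we have $\deg E_N=4\deg B_N+2$. This number is at least $11$, hence at least $14$, so the last summand is at least $26$. There is no room for a second summand. Thus $N=1$, $\deg E_1=22$ and $\deg B_1=5$.

The pull-back $L$ of a plane has degree $16-5=11$ by \eqref{eq-D}. So the non-zero class $2L-E_1$ has degree $0$ and cannot be effective. This means that $B_1$ lies on no quadric.
\end{proof}

\section{Smoothings and the proof of Theorem \ref{class-group}}\label{section-smoothing}

\begin{case}{\bf Notation.}
Let $X$ be a Fano threefold of the main series and of genus $12$, with singular points $P_1,\dots,P_n$. Let $X_t$ be a nearby fiber of a smoothing of $X$ (Theorem \ref{Namikawa}), let $M_i\subset X_t$ be the Milnor fiber of $P_i$, and put $M:=\bigcup M_i$.
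\end{case}

\begin{lemma}\label{H3}
We have $H^3(X_t)=0$ and $H^3(X)=0$.
\end{lemma}

\begin{proof}
By \ref{Milnor}, $H^1(M)=H^2(M)=0$ and $H^k(X_t,M)\simeq H^k(X)$ for $k\ge2$. The exact sequence of the pair $(X_t,M)$ therefore gives
\[
H^2(X)\simeq H^2(X_t),\qquad H^3(X)\hookrightarrow H^3(X_t).
\]
By Kawamata--Viehweg vanishing, $H^k(X,\OOO_X)=0$ for $k>0$, so $H^2(X)\simeq\Pic(X)\simeq\ZZ$. Hence $\rho(X_t)=1$. Also $-K_{X_t}^3=-K_X^3=22$. Now $H^3(X_t)=0$ by Theorem \ref{Iskovskikh}(ii) and the sentence following it.
\end{proof}

\begin{lemma}\label{nodes}
Each $P_i$ is a node.
\end{lemma}

\begin{proof}
Otherwise $X$ is given near $P_i$ by an equation $\phi(x_1,\dots,x_4)=0$ whose quadratic part does not involve $x_4$. For small $\varepsilon\ne0$ the function
\[
\phi_\varepsilon:=\phi+\varepsilon\,(x_1^2+x_2^2+x_3^2+x_4^3)
\]
has a singularity of type $A_2$ at the origin. For $0<|\delta|\ll|\varepsilon|$, the part of the level set $\{\phi_\varepsilon=\delta\}$ inside the ball of \ref{Milnor} is diffeomorphic to $M_i$, and it contains the Milnor fiber of this $A_2$-point. The two vanishing cycles of an $A_2$-point have intersection number $\pm1$. So $M_i$, and hence $X_t$, contains two $3$-cycles with non-zero intersection number. This is impossible since $b_3(X_t)=0$.
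\end{proof}

\begin{proof}[Proof of Theorem \ref{class-group}]
Choose either of the two analytic small resolutions at each node. We get a compact complex manifold $Y$ and a morphism $\pi\colon Y\to X$ with exceptional curves $C_i=\pi^{-1}(P_i)\simeq\PP^1$. Put $C:=\bigcup C_i$. In the exact sequence
\[
H^2(Y)\longrightarrow H^2(C)\longrightarrow H^3(Y,C)\longrightarrow H^3(Y)\longrightarrow H^3(C)=0
\]
the group $H^3(Y,C)\simeq H^3(X)$ vanishes by Lemma \ref{H3}. So $H^3(Y)=0$ and the first arrow is surjective. Nodes are rational singularities, hence $H^k(Y,\OOO_Y)=0$ for $k>0$ and $\Pic(Y)\simeq H^2(Y)$. We conclude that the map
\[
\lambda\colon\Pic(Y)\longrightarrow\ZZ^n,\qquad
D\longmapsto(D\cdot C_1,\dots,D\cdot C_n)
\]
is surjective. A line bundle in $\lambda^{-1}(1,\dots,1)$ is $\pi$-ample, so $Y$ is projective.

Since $\pi$ is small, $\Cl(X)=\Pic(Y)$. The analytic local class group of the node $P_i$ is identified with $\ZZ$ by intersecting proper transforms with $C_i$. Thus a Weil divisor $D$ on $X$ is Cartier at $P_i$ if and only if the $i$-th coordinate of $\lambda(D)$ is zero. It follows that $\lambda$ induces an isomorphism $\Cl(X)/\Pic(X)\simeq\ZZ^n$ which takes $\Lambda_{P_i}$ onto the $i$-th summand.
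\end{proof}

\section{Proof of Theorem \ref{main}}\label{section-proof}

The group action is used only in the following lemma.

\begin{lemma}\label{eleven}
Let $X$ be a $G$-Fano threefold of the main series and of genus $12$. Then the degree of every Weil divisor on $X$ is divisible by $11$.
\end{lemma}

\begin{proof}
Put $\Lambda:=\Cl(X)/\Pic(X)$. By Theorem \ref{class-group} this is the direct sum of the infinite cyclic groups $\Lambda_P$, and by their definition $G$ permutes these groups. Since $G$ is finite and $\rk\Cl(X)^G=1$, we have $\Lambda^G=0$. The generator $-K_X$ of $\Pic(X)$ has degree $22$, so the degree induces a $G$-invariant homomorphism
\[
d\colon\Lambda\longrightarrow\ZZ/22\ZZ.
\]

Let $e$ be a generator of some $\Lambda_P$. We claim that $-e$ belongs to the orbit $G\cdot e$. If not, the orbit contains at most one of the two generators of each summand. The sum of its elements is then a non-zero element of $\Lambda^G$, a contradiction.

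Hence $d(e)=d(-e)$, that is, $2d(e)=0$. Such elements $e$ generate $\Lambda$, so $2d=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{class-group}, the singular locus of $X$ consists of $n\ge1$ nodes, and any small resolution $\pi\colon Y\to X$ is a smooth projective threefold with $b_3(Y)=0$ and $\rho(Y)=n+1$. The divisor $-K_Y=-\pi^*K_X$ is nef, and $-K_Y^3=22$. A surface on $Y$ has the same degree as its image on $X$. This degree is positive because $-K_X$ is ample, and it is divisible by $11$ by Lemma \ref{eleven}.

By Proposition \ref{MMP}, $Y$ is the blowup of $\PP^3$ along a smooth rational quintic curve lying on no quadric. In particular $\rho(Y)=2$, so $n=1$. Finally, the equality $K_Y=\pi^*K_X$ shows that $X$ is the anticanonical model of $Y$. It is also the image of the map given by $|-K_Y|$ itself, because the anticanonical class of a Fano threefold with Picard number $1$ and $-K^3\ge 8$ is very ample \cite[Theorem 4.2]{P19}.
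\end{proof}

\begin{remark}
The proof applies without change when $X$ is obtained by base change from a non-closed field of characteristic zero and $G$ is the absolute Galois group of that field. Indeed, this group acts on $\Cl(X)$ through a finite quotient, preserves degrees and permutes the $\Lambda_P$. Nothing else was used in Lemma \ref{eleven}.
\end{remark}

\end{document}
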